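# An effective mass theorem for arbitrary Bloch bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the weak limits of the position density of an electron in a crystal with impurities, in the effective mass scaling. The result holds in every dimension, for every bounded periodic potential and all bounded $\varepsilon$-oscillating initial data. Nothing is assumed about multiplicities, crossings or critical points of the Bloch bands. The limit is a superposition of solutions of Heisenberg equations with rational matrix symbols, and every equation in our list is attained. Two new effects appear: a drift at critical points that are not Morse–Bott, and a nonlocal action of the impurity potential at certain crossings. Both occur for trigonometric potentials in dimension two.

## 1. Introduction

Let $V_{\rm per}\in L^\infty(\mathbb T^d;\mathbb R)$, where $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Consider
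$$
i\partial_t\psi^\varepsilon=P_\varepsilon\psi^\varepsilon+V(t,x)\psi^\varepsilon,\qquad \psi^\varepsilon(0)=\psi_0^\varepsilon,\qquad P_\varepsilon=-\tfrac12\Delta+\varepsilon^{-2}V_{\rm per}(x/\varepsilon),\tag{1.1}
$$
with $\varepsilon$ running through a sequence tending to $0$. Evolution equations are understood in the Duhamel sense, and $D=-i\nabla$.

We call $V$ *admissible* if it is real and belongs to $C(\mathbb R;BUC(\mathbb R^d))$, where $BUC$ means bounded and uniformly continuous. We call the data *admissible* if they are bounded in $L^2$ and $\varepsilon$-oscillating:
$$
\lim_{r\to\infty}\limsup_{\varepsilon\to0}\|1_{|\varepsilon D|>r}\psi_0^\varepsilon\|=0 .
$$

Let $P(\xi)=\frac12|D_y+\xi|^2+V_{\rm per}$ on $L^2(\mathbb T^d)$, with eigenvalues $\varrho_1(\xi)\le\varrho_2(\xi)\le\cdots$. Put
$$
\mathcal E_{\xi,E}=\ker(P(\xi)-E),\qquad \Sigma=\{(\xi,E):\mathcal E_{\xi,E}\neq0\}.
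$$
A critical point $\xi$ of a smooth function $\varrho$ is *Morse–Bott* if the critical set near $\xi$ is a submanifold of dimension $\dim\ker d^2\varrho(\xi)$.

### Previous results

The problem is to describe the weak limits of $|\psi^\varepsilon|^2dx\,dt$. The classical effective mass theorems concern simple bands and nondegenerate critical points [PR, AP, BBA]. Dorodnyi [D] approximates solutions with special data attached to one arbitrary point of $\Sigma$. For general data, the best results I know are due to Chabu, Fermanian Kammerer and Macià.

* [CFM2] treats data in a band of constant multiplicity whose critical points are all Morse–Bott. The limit is governed by a Heisenberg equation on the normal spaces of the critical manifold.
* [CFM1] drops the condition on the Hessian, for scalar symbols with countable or affine critical set. The effective equation then gives only a lower bound for the limit, which can be strict.
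* [CFM3] allows crossings and settles $d=1$. For $d\ge2$ it assumes a constant rank condition at critical points, and double crossings along submanifolds that are conical with nonvanishing group velocities. (The authors remark that the restriction on multiplicity can be relaxed.) It also treats a degenerate crossing of two isolated bands under a maximal rank condition.

These three papers assume smooth potentials. Here all hypotheses on the band structure are removed.

### New results

**Definition.** A *tangent symbol* is a quadruple $\omega=(\xi,E,\Pi,h)$ with the following properties. The point $(\xi,E)$ belongs to $\Sigma$. The functions $\Pi$ and $h$ are rational in $\eta\in\mathbb R^d$, with $\Pi(\eta)\ne0$ an orthogonal projection of $\mathcal E_{\xi,E}$ and $h=\Pi h\Pi$ Hermitian. Finally, for some $\varepsilon_n\to0$ and $(\xi_n,E_n)\to(\xi,E)$,
$$
\Big(\frac{P(\xi_n+\varepsilon_n\eta)-E_n}{\varepsilon_n^2}-i\Big)^{-1}\longrightarrow\Pi(\eta)(h(\eta)-i)^{-1}\quad\text{in norm, for a.e. }\eta.\tag{1.2}
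$$

We will see that the left side of (1.2) always has a convergent subsequence, and that every nonzero limit has this form.

Let $S=S_\omega$ be the set of $s\in\mathbb R^d$ such that
$$
\Pi(\cdot+s)=\Pi,\qquad h(\cdot+s)=h+c(s)\Pi\quad\text{for some }c(s)\in\mathbb R.
$$
By Lemma 2.2, $S$ is a linear subspace and $c(s)=w\cdot s$ for a unique $w=w_\omega\in S$. We call $w$ the *drift*. Put
$$
N=S^\perp,\qquad \mathcal H_\omega=\Pi(D_z)L^2(N_z;\mathcal E_{\xi,E}).
$$
For $v\in S$, the effective Hamiltonian on $\mathcal H_\omega$ is
$$
\mathbf H_{\omega,v}(t)=h(D_z)+\Pi(D_z)\,V(t,v+tw+z)\,\Pi(D_z).\tag{1.3}
$$
Let $\mathcal T$ be the set of pairs $(\omega,v)$ with $v\in S_\omega$. Its Borel structure is induced by $\xi,E,v$ and the function $\Pi(\eta)(\tau+h(\eta)-i)^{-1}\in L^2_{\rm loc}(d\tau\,d\eta)$.

With the unitary Fourier transform, define the Bloch transform
$$
\mathcal B_\varepsilon\psi(k)=\sum_{l\in\mathbb Z^d}\hat\psi(k+2\pi l/\varepsilon)e^{2\pi il\cdot y}\in L^2(\mathbb T^d).
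$$
Let $Z\subset\Sigma$ be closed and $2\pi\mathbb Z^d$-periodic in $\xi$. The data *lie in $Z$* if $1_Z(\varepsilon k,P(\varepsilon k))\mathcal B_\varepsilon\psi_0^\varepsilon(k)=\mathcal B_\varepsilon\psi_0^\varepsilon(k)$. All data lie in $\Sigma$.

**Theorem A.** *For any admissible data there are a subsequence, a finite positive measure $\nu$ on $\mathcal T$, and a measurable family $M_0(\omega,v)$ of positive trace-one operators on $\mathcal H_\omega$, all independent of $V$, with the following property. For every admissible $V$, all $t_1<t_2$ and all $\phi\in C_c(\mathbb R^d)$,*
$$
\lim_{\varepsilon\to0}\int_{t_1}^{t_2}\!\!\int\phi\,|\psi^\varepsilon|^2dx\,dt=\int_{t_1}^{t_2}\!\!\int\operatorname{Tr}\big[\phi(v+tw+z)M_t\big]\,d\nu\,dt,\tag{1.4}
$$
*where $i\partial_tM_t=[\mathbf H_{\omega,v}(t),M_t]$. If the data lie in $Z$, then $(\xi,E)\in Z$ for $\nu$-a.e. $(\omega,v)$.*

In particular, the limit density is always weakly continuous in time, and its total mass depends neither on $t$ nor on $V$. The next theorem shows that every equation (1.3) occurs.

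**Theorem B.** *Let $(\omega,v)\in\mathcal T$ and let $u_0\in\mathcal H_\omega$ be a unit vector. There are a sequence $\varepsilon\to0$ and admissible data with $\|\psi_0^\varepsilon\|\to1$ for which (1.4) holds, for all admissible $V$, with $\nu=\delta_{(\omega,v)}$ and $M_0=|u_0\rangle\langle u_0|$.*

In Theorem A the pair $(\nu,M_0)$ is not unique, since translates of a symbol give equivalent equations. For a band of constant multiplicity there is an explicit and canonical description.

**Theorem C.** *Let $\varrho$ be a band of constant multiplicity, with arbitrary critical set $\Lambda\subset\mathbb R^d/2\pi\mathbb Z^d$, and put $Q_\xi=d^2\varrho(\xi)$. Let the data be bounded and lie in the graph of $\varrho$.*

1. *Along a subsequence, (1.4) holds with a measure $\nu$ on $\{(\xi,v,w):\xi\in\Lambda,\ v,w\in\ker Q_\xi\}$ and operators $M_t$ on $L^2(\operatorname{Ran}Q_\xi)$ solving*
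$$
i\partial_tM_t=\big[\tfrac12Q_\xi D_z\cdot D_z+V(t,v+tw+z),\,M_t\big].
$$
*The pair $(\nu,M_0)$ is uniquely determined by the identities*
$$
\lim_{\varepsilon\to0}\big\langle\phi\,a\big(\varepsilon D,\varepsilon^{-1}\nabla\varrho(\varepsilon D)\big)\psi_0^\varepsilon,\psi_0^\varepsilon\big\rangle=\int\operatorname{Tr}\big[\phi(v+z)\,a(\xi,w+Q_\xi D_z)M_0\big]d\nu\tag{1.5}
$$
*for $\phi\in C_c^\infty(\mathbb R^d)$ and $a\in C_c((\mathbb R^d/2\pi\mathbb Z^d)\times\mathbb R^d)$.*

2. *A representation with $w=0$ exists for all such sequences of data if and only if every critical point of $\varrho$ is Morse–Bott.*

In the Morse–Bott case, $\ker Q_\xi=T_\xi\Lambda$ and $\operatorname{Ran}Q_\xi=N_\xi\Lambda$. Thus Theorem C contains the main theorem of [CFM2], with the sign of the commutator as in Section 2 of that paper.

**Theorem D.** *In dimension two, each of the following occurs for some real trigonometric polynomial $V_{\rm per}$.*

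1. *One effective equation is the following system for a vector field $u$:*
$$
i\partial_tu=\mathfrak q(D)u+\mathbb P(Vu),\qquad\operatorname{div}u=0.\tag{1.6}
$$
*Here $\mathbb P$ is the Leray projection, and $\mathfrak q$ is real, rational and homogeneous of degree two. For some data, the limit densities have no representation of the form (1.4) with Hamiltonians $A+V(t,v+tw+z)$ on spaces $L^2(N;\mathbb C^m)$, where $\nu$, $M_0$ and the self-adjoint operators $A$ are independent of $V$.*

2. *A locally simple band has a tangent symbol with nonzero drift.*

### Method

Two-microlocal measures, as used in [CFM1–3], blow up a prescribed submanifold of frequencies. We instead compactify the set of all rescaled resolvents. This is possible because they are asymptotically rational of bounded degree. The limit of the free solutions defines a positive functional on a crossed product algebra, and its pure components turn out to be solutions of the effective equations.

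Several ideas are borrowed. Crossed products were used to organize limit operators by Georgescu and Iftimovici [GI], and treating time as a space variable is Howland's device [Ho]. Lemma 2.2 contains an elementary case of the Kostant–Rosenlicht closed orbit theorem. Lemma 4.2 is an instance of Mackey's orbit analysis.

## 2. The space of rescaled resolvents

Fix a Hermitian matrix function $H\in C_c^\infty(\mathbb R^d;M_m(\mathbb C))$.

**Lemma 2.1.** *Let $\varepsilon_n\to0$, let $(\xi_n,E_n)$ be arbitrary, and put*
$$
h_n(\eta)=\varepsilon_n^{-2}(H(\xi_n+\varepsilon_n\eta)-E_n),\qquad R_n=(h_n-i)^{-1}.
$$
*Along a subsequence, $R_n\to R=\mathsf n/\mathsf q$ in $C^1_{\rm loc}(\{\mathsf q\ne0\})$, where $\mathsf n$ is a matrix polynomial and $\mathsf q\neq0$ a scalar polynomial, both of degree at most $2m$. Moreover $R=\Pi(h-i)^{-1}$, with a rational orthogonal projection $\Pi$ (possibly zero) and a rational Hermitian $h=\Pi h\Pi$. For a.e. $\eta$,*
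$$
a(h_n(\eta))\to a(h(\eta))\Pi(\eta)\qquad\text{for all }a\in C_0(\mathbb R).\tag{2.1}
$$

*Proof.* Write $h_n=p_n+e_n$, where $p_n$ is the Taylor polynomial of degree two at $0$. Then $e_n\to0$ in $C^1_{\rm loc}$. By Cramer's rule,
$$
\tilde R_n:=(p_n-i)^{-1}=\mathsf n_n/\mathsf q_n,
$$
with degrees at most $2m$. Normalize $\mathsf q_n$ to have norm one in this finite-dimensional space of polynomials. Since $p_n$ is Hermitian, $\|\mathsf n_n(\eta)\|\le|\mathsf q_n(\eta)|$ on $\mathbb R^d$. So $\mathsf n_n$ is bounded too, and we extract limits $\mathsf n$ and $\mathsf q\neq0$. The identity $R_n=(1+\tilde R_ne_n)^{-1}\tilde R_n$ gives the first assertion.

In the limit, $R-R^*=2iRR^*=2iR^*R$. Hence $R$ is normal, and $R^{-1}+i$ is Hermitian on $\operatorname{Ran}R$. Let $C$ consist of a maximal set of columns of $R$ that are independent over $\mathbb C(\eta)$. Then
$$
\Pi=C(C^*C)^{-1}C^*,\qquad h=\Pi\big((R+1-\Pi)^{-1}+i\big)
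$$
are rational and have the required properties. Finally, (2.1) holds for polynomials without constant term in $(\lambda\pm i)^{-1}$, and these are dense in $C_0(\mathbb R)$. ∎

Let $G=\mathbb R^{1+d}$, with points $g=(\tau,\eta)$. For $0<\varepsilon\le1$ set
$$
r_{\varepsilon,\xi,E}(\tau,\eta)=\big(\tau+\varepsilon^{-2}(H(\xi+\varepsilon\eta)-E)-i\big)^{-1},\qquad \omega(\varepsilon,\xi,E)=\big(\varepsilon,(\xi,E),r_{\varepsilon,\xi,E}\big).
$$
Let $\Omega$ be the closure of the set of these points in
$$
[0,1]\times(\mathbb R^{d+1}\cup\{\infty\})\times L^2_{\rm loc}(G;M_m).
$$
We call the second coordinate the *base point* and denote the third by $r_\omega$.

The metrizable space $\Omega$ is compact. For sequences with $\varepsilon_n\to0$ this follows from (2.1) and dominated convergence. For $\varepsilon_n$ bounded below it follows from the Arzelà–Ascoli theorem.

The group $G$ acts continuously on $\Omega$ by
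$$
g\cdot(\varepsilon,(\xi,E),r)=\big(\varepsilon,(\xi+\varepsilon\eta,E-\varepsilon^2\tau),r(\cdot+g)\big),
$$
with the base point $\infty$ fixed. On $\Omega_0=\{\varepsilon=0\}$ all base points are fixed, and
$$
r_\omega(\tau,\eta)=\Pi(\eta)(\tau+h(\eta)-i)^{-1}=\mathsf n(\mathsf q+\tau\mathsf n)^{-1}.
$$
This is a rational function whose degree is bounded in terms of $m$.

**Lemma 2.2.** *Countably many invariant Borel functions separate the orbits in $\Omega_0$. The stabilizer $G_\omega$ of $\omega\in\Omega_0$ is a linear subspace, and it is a Borel function of $\omega$. If $r_\omega\ne0$, then*
$$
G_\omega=\{(-w\cdot s,s):s\in S\}
$$
*for a subspace $S\subset\mathbb R^d$ and a unique $w\in S$.*

*Proof.* First let $p=p_0+\dots+p_k$ be a vector-valued polynomial on $G$, split into homogeneous parts. Put
$$
G_j=\{g:\partial_gp_l=0\text{ for all }l>j\},
$$
so that $G_k=G$ and $G_0=\{g:\partial_gp=0\}$. We claim that if $p(\cdot+g_n)$ is a bounded sequence of polynomials, then $g_n$ stays at bounded distance from $G_0$.

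Subtracting a bounded sequence from $g_n$ preserves the hypothesis. So, by descending induction, we may assume $g_n\in G_j$. The part of degree $j-1$ of $p(\cdot+g_n)$ is then $p_{j-1}+\partial_{g_n}p_j$. Since it is bounded, $g_n$ stays at bounded distance from $G_{j-1}$. This proves the claim.

It follows that the translation orbit of $p$ is closed. Taking $g_n=ng$ shows that the stabilizer of $p$ is $G_0$.

Now write $r_\omega$ as a matrix polynomial divided by a scalar polynomial, with no common factor and with the denominator monic for the graded lexicographic order. This pair $\mathsf p(\omega)$ is unique, and it lies in a fixed finite-dimensional space $\mathcal V$. The normalization is translation invariant, so $\mathsf p(g\omega)=\mathsf p(\omega)(\cdot+g)$.

The graph of $\mathsf p$ is Borel. Indeed, the equation "denominator times $r_\omega$ equals numerator" is a closed condition, being monic is a Borel condition, and the pairs with a common factor form a $\sigma$-compact set. Hence $\mathsf p$ is Borel [K, 14.12].

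Take a dense sequence $(\mathsf p_l)$ in $\mathcal V$. Since orbits in $\mathcal V$ are closed, the base point and the functions $\operatorname{dist}(\mathsf p_l,G\cdot\mathsf p(\omega))$ separate the orbits in $\Omega_0$. Also $G_\omega=\{g:\partial_g\mathsf p(\omega)=0\}$, which is linear and Borel in $\omega$.

Finally, $(\sigma,s)\in G_\omega$ means that $\Pi(\cdot+s)=\Pi$ and $h(\cdot+s)=h-\sigma\Pi$. If $\Pi\ne0$, then $s$ determines $\sigma$. ∎

For $\omega\in\Omega_0$ with $r_\omega\neq0$, define $N$, $\mathcal H_\omega$ and $\mathbf H_{\omega,v}$ as in the introduction, with $\mathbb C^m$ in place of $\mathcal E_{\xi,E}$. We have $G=G_\omega\oplus(\mathbb R\times N)$. The denominator of $r_\omega$ is $G_\omega$-invariant, so it is nonzero almost everywhere on $\mathbb R\times N$.

## 3. Reduction to finite systems

Let $(\xi_0,E_0)\in\Sigma$ have multiplicity $m$. Choose a bounded open interval $I\ni E_0$ whose closure contains no other eigenvalue of $P(\xi_0)$. Analytic perturbation theory gives a ball $O$ centred at $\xi_0$, of radius less than one, and smooth isometries $\Phi(\xi)$ of $\mathbb C^m$ onto $\operatorname{Ran}1_I(P(\xi))$, defined near $\overline O$. Put $H=\Phi^*P\Phi$ on $O$, and extend $H$ to a function in $C_c^\infty$ using a cutoff. We call this a *chart* centred at $(\xi_0,E_0)$.

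Suppose $(\xi_n,E_n)\to(\xi,E)\in O\times I$. The spectrum outside $I$ stays away from $E_n$, so the left side of (1.2) equals
$$
\Phi(\xi)R_n(\eta)\Phi(\xi)^*+o(1).
$$
Moreover $\varepsilon_n^2h_nR_n\to0$, so every limit $R$ satisfies $(H(\xi)-E)R=0$. Thus $\Phi(\xi)$ identifies the tangent symbols at $(\xi,E)$ with the points of $\Omega_0$ that have base point $(\xi,E)$ and $r_\omega\ne0$.

The following criterion locates the tangent symbols. Together with Theorem A, it extends the conclusion of [CFM3] that conical crossings trap no mass to any multiplicity and any crossing set.

**Proposition 3.1.** *Suppose that $|\nabla\varrho_j|\ge c>0$ a.e. near $\xi$, for every $j$ with $\varrho_j(\xi)=E$. Then there is no tangent symbol at $(\xi,E)$.*

*Proof.* Suppose there is one, and apply Lemma 2.1 in a chart centred at $(\xi,E)$. Choose $\eta$ such that $\mathsf q(\eta)\neq0$, $R(\eta)\ne0$, and the gradients exist and satisfy the bound at $\xi_n+\varepsilon_n\eta$ for all large $n$.

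Since $R(\eta)\neq0$, some eigenvalue $\lambda_n=\varepsilon_n^{-2}(\varrho_{j_n}(\xi_n+\varepsilon_n\,\cdot)-E_n)$ of $h_n$ is bounded at $\eta$. The function $(\lambda_n-i)^{-1}$ is a continuous eigenvalue of the normal matrix $R_n$. Its partial derivatives at $\eta$ are therefore bounded by the norms of those of $R_n$, which are bounded in $n$. This contradicts $|\nabla\lambda_n(\eta)|\ge c/\varepsilon_n$. ∎

Recall that $\mathcal B_\varepsilon$ is unitary onto the space of $L^2(\mathbb T^d)$-valued $L^2$ functions on any period cell of $(2\pi/\varepsilon)\mathbb Z^d$, and that it transforms $P_\varepsilon$ into $\varepsilon^{-2}P(\varepsilon k)$. Given a chart and a real $\chi\in C_c^\infty(O\times I)$, define $J^\varepsilon:L^2(\mathbb R^d)\to L^2(\mathbb R^d;\mathbb C^m)$ by
$$
\widehat{J^\varepsilon\psi}(k)=\beta(\varepsilon k)\mathcal B_\varepsilon\psi(k),\qquad\beta(\xi)=\chi(\xi,H(\xi))\Phi(\xi)^*.
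$$
With $A_\varepsilon=\varepsilon^{-2}H(\varepsilon D)$, we have
$$
J^\varepsilon e^{-itP_\varepsilon}=e^{-itA_\varepsilon}J^\varepsilon,\qquad J^\varepsilon J^{\varepsilon*}=\chi(\varepsilon D,H(\varepsilon D))^2.\tag{3.1}
$$

**Lemma 3.2.** *If $f\in BUC(\mathbb R^d)$, then $\|J^\varepsilon f-fJ^\varepsilon\|\to0$.*

*Proof.* By uniform approximation we may assume that $f$ is Lipschitz. Write $\beta(\xi)\varphi=\int_{\mathbb T^d}\beta(\xi,y)\varphi(y)dy$. The kernel of $J^\varepsilon$ is
$$
\varepsilon^{-d}\mathcal K\Big(\frac{x-x'}\varepsilon,\frac{x'}\varepsilon\Big),\qquad\mathcal K(X,y)=(2\pi)^{-d}\int e^{iX\cdot\xi}\beta(\xi,y)\,d\xi .
$$
Integration by parts gives $|\mathcal K(X,y)|\le\langle X\rangle^{-d-2}\gamma(y)$ with $\gamma\in L^2(\mathbb T^d)$. The kernel of the commutator is thus bounded by $C\varepsilon\,k_\varepsilon(x-x')\gamma(x'/\varepsilon)$, where $k_\varepsilon(x)=\varepsilon^{-d}\langle x/\varepsilon\rangle^{-d-1}$.

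By periodicity, $k_\varepsilon*\gamma(\cdot/\varepsilon)^2$ is uniformly bounded. The Cauchy–Schwarz inequality then gives
$$
|(J^\varepsilon f-fJ^\varepsilon)\psi|^2\le C\varepsilon^2\,k_\varepsilon*|\psi|^2 .
$$
Integrating in $x$ proves the lemma. ∎

Choose countably many charts and cutoffs $\chi_j$ such that
$$
\sum_j\sum_{l\in\mathbb Z^d}\chi_j(\xi+2\pi l,E)^2=1\quad\text{on }\Sigma,
$$
and such that only finitely many supports meet each set $\{E\le L\}$. This is possible because $\Sigma\cap\{E\le L\}$ is compact modulo $2\pi\mathbb Z^d$. Then $\sum_jJ_j^{\varepsilon*}J_j^\varepsilon=1$.

In the $j$-th chart, let $u_j^\varepsilon$ be the solution of
$$
i\partial_tu^\varepsilon=(A_\varepsilon+V)u^\varepsilon\tag{3.2}
$$
with initial value $J_j^\varepsilon\psi_0^\varepsilon$.

**Lemma 3.3.** *For admissible data, $\phi\in C_c(\mathbb R^d)$ and $T>0$,*
$$
\lim_{n\to\infty}\limsup_{\varepsilon\to0}\sup_{|t|\le T}\Big|\langle\phi\psi^\varepsilon(t),\psi^\varepsilon(t)\rangle-\sum_{j\le n}\langle\phi u_j^\varepsilon(t),u_j^\varepsilon(t)\rangle\Big|=0.
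$$

*Proof.* By (3.1), Lemma 3.2 and Duhamel's formula, $J_j^\varepsilon\psi^\varepsilon(t)-u_j^\varepsilon(t)\to0$ uniformly for $|t|\le T$. Conservation of the norms then gives
$$
\sum_{j>n}\|J_j^\varepsilon\psi^\varepsilon(t)\|^2=\sum_{j>n}\|J_j^\varepsilon\psi_0^\varepsilon\|^2+o(1).
$$
Given $L>0$, the last sum is at most $\|1_{\varepsilon^2P_\varepsilon>L}\psi_0^\varepsilon\|^2$ when $n$ is large. Now
$$
\|1_{\varepsilon^2P_\varepsilon>L}\,1_{|\varepsilon D|\le r}\|\le(r^2/2+\|V_{\rm per}\|_\infty)/L ,
$$
so $\varepsilon$-oscillation makes these tails tend to zero in the iterated limit. To conclude, write $\langle\phi\psi,\psi\rangle=\sum_j\langle J_j^\varepsilon\phi\psi,J_j^\varepsilon\psi\rangle$. Apply Lemma 3.2 to the terms $j\le n$ and the Cauchy–Schwarz inequality to the others. ∎

Similarly, $\|1_{|\varepsilon D|>r}1_{\varepsilon^2P_\varepsilon\le L}\|\le C_L/r^2$. So bounded data that lie in a set of bounded energy are admissible.

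## 4. An algebra of observables

Return to a fixed $H$ and its space $\Omega$. A *covariant pair* consists of a unital representation $\pi$ of $C(\Omega;M_m)$ and a strongly continuous unitary representation $U$ of $G$ such that
$$
U(g)^*\pi(F)U(g)=\pi(F(g\,\cdot)).
$$
Write $U(g)=e^{ig\cdot X}$, and put $\pi(f)=f(X)$ for $f\in C_b(\mathbb R^{1+d}_{t,x})$.

We use the crossed product $\mathcal A=C(\Omega;M_m)\rtimes G$ through the following standard facts [W, Chapters 2 and 3].

* $\mathcal A$ is a separable $C^*$-algebra.
* There are unital $*$-homomorphisms from $C(\Omega;M_m)$ and from $C_b(\mathbb R^{1+d})$ into the multiplier algebra $M(\mathcal A)$. The products $Ff$, with $F\in C(\Omega;M_m)$ and $f\in C_c^\infty(\mathbb R^{1+d})$, span a dense subspace of $\mathcal A$.
* Nondegenerate representations of $\mathcal A$, extended to $M(\mathcal A)$, correspond to covariant pairs through these homomorphisms. The correspondence preserves irreducibility.

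Two families of representations will be used.

**The representations $\pi_\varepsilon$** act on $L^2(\mathbb R^{1+d};\mathbb C^m)$. A function $f$ acts by multiplication, and $F$ acts as the Fourier multiplier $g\mapsto F(g\cdot\omega(\varepsilon,0,0))$. For these we write $A=A_\varepsilon$ and $\Pi=1$.

**The representations $\pi_{\omega,v}$** are defined for $\omega\in\Omega_0$ with $r_\omega\ne0$ and $v\in S_\omega$. They act on $L^2(\mathbb R_t\times N_z;\mathbb C^m)$. A function $f$ acts by multiplication by $f(t,v+tw+z)$, and $F$ acts as the Fourier multiplier $\mathbb R\times N\ni g\mapsto F(g\omega)$. An element $(-w\cdot s,s)\in G_\omega$ acts as the scalar $e^{is\cdot v}$, so this pair is covariant. For these we write $A=h(D_z)$ and $\Pi=\Pi(D_z)$.

The evaluation $\omega\mapsto r_\omega(0)$ need not be defined or continuous. It nevertheless gives a multiplier.

**Lemma 4.1.** *There is $\mathsf R\in M(\mathcal A)$ that acts as $(D_t+A-i)^{-1}\Pi$ in every $\pi_\varepsilon$ and every $\pi_{\omega,v}$. It acts as zero in every representation whose spectral measure on $\Omega$ is carried by $\{r_\omega=0\}$.*

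*Proof.* Let $B$ be the unit ball of $G$. We first show that, for $f\in C_c^\infty$,
$$
\|Ff\|_{\mathcal A}\le C_f[F],\qquad\text{where }[F]^2=\sup_{\omega\in\Omega}\int_B\|F(g\omega)\|^2dg.\tag{4.1}
$$
In any covariant pair,
$$
\int_B\|\pi(F)U(g)\Psi\|^2dg=\Big\langle\pi\Big(\int_B(F^*F)(g\,\cdot)\,dg\Big)\Psi,\Psi\Big\rangle\le[F]^2\|\Psi\|^2 .
$$
The derivatives of $g\mapsto\pi(F)U(g)f(X)\Psi$ are $\pi(F)U(g)(iX)^\alpha f(X)\Psi$. The preceding inequality bounds their $L^2(B)$ norms by $C_{f,\alpha}[F]\|\Psi\|$. Sobolev embedding at $g=0$ gives (4.1).

Let $\kappa_\delta\ge0$ be an even, compactly supported mollifier on $G$, and set
$$
F_\delta(\omega)=\int\kappa_\delta(g)r_\omega(g)\,dg .
$$
Then $F_\delta$ is continuous, $\|F_\delta\|\le1$, and $F_\delta(g\omega)=(\kappa_\delta*r_\omega)(g)$. Since $\{r_\omega\}$ is compact in $L^2_{\rm loc}$, we have $[F_\delta-F_{\delta'}]\to0$ as $\delta,\delta'\to0$.

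By (4.1), $F_\delta f$ and $F_\delta^*f$ converge in norm. By density, so do $F_\delta\mathsf a$ and $\mathsf aF_\delta$ for every $\mathsf a\in\mathcal A$. These limits define a multiplier $\mathsf R$, and $\pi(F_\delta)\to\pi(\mathsf R)$ strongly in every nondegenerate representation.

Finally, $\kappa_\delta*r_\omega\to r_\omega$ at all points of continuity. This covers every point in the case of $\pi_\varepsilon$, and almost every point of $\mathbb R\times N$ in the case of $\pi_{\omega,v}$. The last assertion holds because $F_\delta=0$ on $\{r_\omega=0\}$. ∎

Let $\mathsf e\in C(\Omega)$ be the coordinate $\varepsilon$.

**Lemma 4.2.** *Every irreducible representation with $\pi(\mathsf e)=0$ and $\pi(\mathsf R)\ne0$ is unitarily equivalent to some $\pi_{\omega,v}$.*

*Proof.* The constant matrices split the Hilbert space as $\mathcal H_0\otimes\mathbb C^m$. The scalar functions and $U$ act irreducibly on $\mathcal H_0$. The spectral measure of $C(\Omega)$ is carried by $\Omega_0$.

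Bounded invariant Borel functions give operators commuting with the representation, and hence scalars. By Lemma 2.2, the spectral measure is carried by a single orbit $G\omega$. By Lemma 4.1, $r_\omega\ne0$.

The operators $U(g)$ with $g\in G_\omega$ now commute with the representation too. Hence $U(-w\cdot s,s)=e^{is\cdot v}$ for some $v\in S$.

The map $g\mapsto g\omega$ is a continuous bijection from $L=\mathbb R\times N$ onto the orbit, so it is a Borel isomorphism. We obtain a spectral measure on $L$ that is translated by $U|_L$, and the two act irreducibly. By the Stone–von Neumann theorem, they are equivalent to the multiplications and translations on $L^2(L)$. The inverse Fourier transform turns this into $\pi_{\omega,v}$. ∎

Next we express the dynamics inside $M(\mathcal A)$. In both families of representations,
$$
\begin{aligned}
(\pi(\mathsf R)\Psi)(t)&=i\int_{-\infty}^te^{-(t-s)}e^{-i(t-s)A}\Pi\Psi(s)\,ds,\\
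(\pi(\mathsf R^*)\Psi)(t)&=-i\int_t^\infty e^{-(s-t)}e^{-i(t-s)A}\Pi\Psi(s)\,ds.
\end{aligned}\tag{4.2}
$$
Put $\theta(t)=(\sqrt2\cosh t)^{-1}$, so that $\|\theta\|_{L^2}=1$. Define
$$
\mathsf c=1-\mathsf R\cdot i(\tanh t-1)\in M(\mathcal A).
$$

**Lemma 4.3.** *Let $\pi$ be any $\pi_\varepsilon$ or $\pi_{\omega,v}$.*

1. *$\pi(\mathsf c)\Psi=0$ if and only if $\Psi(t)=\theta(t)e^{-itA}u_0$ with $u_0\in\operatorname{Ran}\Pi$.*
2. *Let $V$ be admissible and supported in $\delta\le|t|\le T$, with $\delta>0$. There are $\mathsf b_n\in M(\mathcal A)$ and numbers $\gamma_n\to0$, independent of $\pi$, such that every $\Psi$ as in part 1 satisfies*
$$
\|\pi(\mathsf b_n)\Psi-\theta u\|\le\gamma_n\|u_0\|.
$$
*Here $u(0)=u_0$, and $u$ solves (3.2) or $i\partial_tu=\mathbf H_{\omega,v}u$, respectively.*

*Proof.* (1) If $\pi(\mathsf c)\Psi=0$, then by (4.2) $\Psi$ is continuous with values in $\operatorname{Ran}\Pi$. The function $Y=e^{itA}\Psi$ satisfies
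$$
Y(t)=\int_{-\infty}^te^{-(t-s)}(1-\tanh s)Y(s)\,ds .
$$
Hence $Y'=-(\tanh t)Y$, and $Y=\theta u_0$. Conversely, $\theta u_0$ solves this integral equation.

(2) Put $V_\pm=1_{\pm t>0}V$ and
$$
\mathsf L=-(\theta e^{t})\,\mathsf R\,(e^{-t}\theta^{-1}V_+)-(\theta e^{-t})\,\mathsf R^*(e^{t}\theta^{-1}V_-).
$$
The four functions in parentheses are bounded and continuous, so $\mathsf L\in M(\mathcal A)$. By (4.2), for both signs of $t$,
$$
\pi(\mathsf L)(\theta Y)(t)=-i\theta(t)\int_0^te^{-i(t-s)A}\Pi\,(\pi(V)Y)(s)\,ds .
$$
Thus $\pi(\mathsf L^k)\Psi$ is $\theta$ times the $k$-th term of the Dyson series of $u$. Its norm is at most $(T\|V\|_\infty)^k\|u_0\|/k!$. Take $\mathsf b_n=\sum_{k\le n}\mathsf L^k$. ∎

## 5. Proof of Theorem A

Fix one of the charts of Section 3. Put
$$
u_0^\varepsilon=J^\varepsilon\psi_0^\varepsilon,\qquad\Psi^\varepsilon=\theta e^{-itA_\varepsilon}u_0^\varepsilon,\qquad K=Z\cap\operatorname{supp}\chi .
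$$
Then $1_K(\varepsilon D,H(\varepsilon D))u_0^\varepsilon=u_0^\varepsilon$. We may assume that the compact set $K$ is not empty.

**Step 1: the limit functional.** Since $\mathcal A$ is separable, we can pass to a subsequence along which $\|u_0^\varepsilon\|$ converges and
$$
\ell(\mathsf a)=\lim_{\varepsilon\to0}\langle\pi_\varepsilon(\mathsf a)\Psi^\varepsilon,\Psi^\varepsilon\rangle
$$
exists for all $\mathsf a\in\mathcal A$. This positive functional does not involve $V$.

The positive functionals of norm at most one form a compact metrizable convex set, whose extreme points are $0$ and the pure states. By Choquet's theorem,
$$
\ell=\int\varphi\,d\lambda(\varphi)
$$
for a measure $\lambda$ on the pure states, of mass at most $\lim\|u_0^\varepsilon\|^2$.

**Step 2: the pure components.** Let $\mathsf d\in C(\Omega)$ be the function $\min(1,\operatorname{dist}(\cdot,K))$ of the base point. We claim that $\pi_\varepsilon(\mathsf m)\Psi^\varepsilon\to0$ for each $\mathsf m\in\{\mathsf e,\mathsf c,\mathsf d\}$.

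This is clear for $\mathsf e$, and Lemma 4.3 gives it for $\mathsf c$. For $\mathsf d$, note that
$$
\widehat{\Psi^\varepsilon}(\tau,k)=\hat\theta\big(\tau+\varepsilon^{-2}H(\varepsilon k)\big)\widehat{u_0^\varepsilon}(k).
$$
If $(\varepsilon k,E)\in K$, then $\operatorname{dist}((\varepsilon k,-\varepsilon^2\tau),K)\le\varepsilon^2|\tau+\varepsilon^{-2}E|$. Hence $\|\pi_\varepsilon(\mathsf d)\Psi^\varepsilon\|\le\varepsilon^2\|\theta'\|\|u_0^\varepsilon\|$, which proves the claim.

Let $f_0=e^{-t^2-|x|^2}\in\mathcal A$. The three elements $\mathsf m^*f_0^2\mathsf m\in\mathcal A$ are positive, and $\ell$ vanishes on them. Therefore, for $\lambda$-a.e. $\varphi$,
$$
\varphi(\mathsf m^*f_0^2\mathsf m)=0\qquad\text{for }\mathsf m=\mathsf e,\mathsf c,\mathsf d.\tag{5.1}
$$

Write such a state as $\varphi=\langle\pi(\cdot)\Psi,\Psi\rangle$, with $\pi$ irreducible and $\|\Psi\|=1$. The operator $f_0(X)$ is injective, so $\pi(\mathsf m)\Psi=0$ for all three elements. Since $\pi(\mathsf e)$ is a scalar, it is zero. Since $\pi(\mathsf c)\Psi=0$, we have $\pi(\mathsf R)\ne0$. By Lemmas 4.2 and 4.3, we may take
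$$
\pi=\pi_{\omega,v},\qquad\Psi=\theta e^{-ith(D_z)}u_0,\qquad u_0\in\mathcal H_\omega,\quad\|u_0\|=1 .
$$
The equation $\pi(\mathsf d)\Psi=0$ says that the base point of $\omega$ lies in $K$. So $\omega$ is a tangent symbol at a point of $Z$.

**Step 3: measurability.** By Lemma 2.2, we can choose orthonormal bases of $N_\omega$ that are Borel in $\omega$. The triples $(\omega,v,\Psi)$, with $\Psi$ a unit vector of $L^2(\mathbb R\times N_\omega;\mathbb C^m)$, then form a standard Borel space. The map
$$
\Theta(\omega,v,\Psi)=\langle\pi_{\omega,v}(\cdot)\Psi,\Psi\rangle
$$
is Borel. Indeed, for fixed $\dim N$, its value on $Ff$ is continuous in $\omega,v,w,\Psi$ and the basis, by dominated convergence.

Restrict $\Theta$ to the Borel set on which (5.1) holds. By Step 2, its image has full $\lambda$-measure. The Jankov–von Neumann theorem [K, 18.1] says that a Borel map between standard Borel spaces has a universally measurable right inverse on its image. Let $\mu$ be the image of $\lambda$ under such an inverse. Then
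$$
\ell(\mathsf a)=\int\langle\pi_{\omega,v}(\mathsf a)\Psi,\Psi\rangle\,d\mu.\tag{5.2}
$$
The initial value $u_0=\lim_{n\to\infty}\sqrt2\,n\int_0^{1/n}\Psi(t)\,dt$ is a Borel function of $\Psi$. So we may regard $\mu$ as a measure on triples $(\omega,v,u_0)$.

**Step 4: the potential.** Let $f\in C_c(\mathbb R^{1+d})$, and first let $V$ be as in Lemma 4.3(2). Apply (5.2) to $\mathsf a=\mathsf b_n^*(f/\theta^2)\mathsf b_n$, and let $n\to\infty$. The errors are uniform over all the representations, so
$$
\lim_{\varepsilon\to0}\iint f|u^\varepsilon|^2dx\,dt=\int\Big(\iint f(t,v+tw+z)|u(t,z)|^2dz\,dt\Big)d\mu.\tag{5.3}
$$
Here $u^\varepsilon$ solves (3.2) with initial value $u_0^\varepsilon$, and $i\partial_tu=\mathbf H_{\omega,v}u$ with $u(0)=u_0$.

Now let $V$ be any admissible potential. Cutting it off at large times affects neither side of (5.3). Cutting it off within $|t|\le2\delta$ changes all the solutions by $O(\delta)$ in $L^2$, uniformly. Hence (5.3) holds for every admissible $V$. By conservation of the norms, it also holds for $f=1_{[t_1,t_2]}(t)\phi(x)$.

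**Step 5: summation.** A diagonal extraction gives a measure $\mu_j$ in each chart. Transport these measures by the isometries $\Phi_j(\xi)$ and add them. The sum $\mu$ has mass at most
$$
\sum_j\lim\|J_j^\varepsilon\psi_0^\varepsilon\|^2\le\sup\|\psi_0^\varepsilon\|^2 .
$$
By Lemma 3.3, (5.3) holds for $f=1_{[t_1,t_2]}\phi$, with this $\mu$ and with $\psi^\varepsilon$ in place of $u^\varepsilon$.

Let $\nu$ be the marginal of $\mu$ in $(\omega,v)$, and let $\mu_{\omega,v}$ be the conditional probability measures. Put
$$
M_t(\omega,v)=\int|u(t)\rangle\langle u(t)|\,d\mu_{\omega,v}(u_0).
$$
These operators are positive, have trace one, solve the Heisenberg equation, and satisfy (1.4). ∎

## 6. Proof of Theorem B

Let $(\varepsilon_n,\xi_n,E_n)$ define $\omega$. Use a chart centred at $(\xi,E)$, so that $H(\xi)=E$, and a cutoff with $\chi(\xi,E)=1$.

By (2.1), $a(h_n(D))\to a(h(D))\Pi(D)$ strongly on $L^2(\mathbb R^d;\mathbb C^m)$ for $a\in C_0(\mathbb R)$. This has two consequences.

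First, $e^{-ith_n(D)}\to e^{-ith(D)}$ strongly on $\operatorname{Ran}\Pi(D)$. To see this, test on the dense set of vectors $a(h(D))\Pi(D)f$ with $a\in C_0(\mathbb R)$.

Second, if $g_n\to g$ in $L^1_{\rm loc}(\mathbb R;L^2)$, then
$$
\int_0^te^{-i(t-s)h_n(D)}g_n(s)\,ds\to\int_0^te^{-i(t-s)h(D)}\Pi(D)g(s)\,ds .
$$
It suffices to check this for a fixed step function. There it holds because $\lambda\mapsto\int_{s_1}^{s_2}e^{-i(t-s)\lambda}ds$ belongs to $C_0(\mathbb R)$.

Fix $\tilde u_0\in\operatorname{Ran}\Pi(D)$, and solve on $\mathbb R^d$
$$
i\partial_t\tilde u_n=(h_n(D)+V)\tilde u_n,\qquad i\partial_t\tilde u=(h(D)+\Pi(D)V\Pi(D))\tilde u,
$$
both with initial value $\tilde u_0$. The Dyson series converge term by term, so $\tilde u_n(t)\to\tilde u(t)$ in $L^2$ for every $t$.

The function $u_n=e^{i\xi_n\cdot x/\varepsilon_n-iE_nt/\varepsilon_n^2}\tilde u_n$ solves (3.2). Put $\psi_0^{\varepsilon_n}=J^{\varepsilon_n*}u_n(0)$. By (3.1) and Lemma 3.2,
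$$
\psi^{\varepsilon_n}(t)=J^{\varepsilon_n*}u_n(t)+o(1).
$$
Also $\chi(\xi_n+\varepsilon_nD,H(\xi_n+\varepsilon_nD))^2\to1$ strongly. Using (3.1) and Lemma 3.2 again, we obtain
$$
\|\psi_0^{\varepsilon_n}\|\to\|\tilde u_0\|,\qquad\langle\phi\psi^{\varepsilon_n}(t),\psi^{\varepsilon_n}(t)\rangle\to\langle\phi\tilde u(t),\tilde u(t)\rangle .
$$

Now take $\tilde u_0(v'+z)=g(v')u_0(z)$ for $v'\in S$ and $z\in N$, with $\|g\|_{L^2(S)}=1$. Since $h(D)=h(D_z)+w\cdot D$ on $\operatorname{Ran}\Pi(D)$,
$$
\tilde u(t,v'+tw+z)=g(v')u^{v'}(t,z),
$$
where $u^{v'}$ is the evolution of $u_0$ under $\mathbf H_{\omega,v'}$. This evolution is continuous in $v'$.

Let $|g|^2$ concentrate at $v$ and extract diagonally. This gives the required formula for all $V$ in a countable, uniformly dense subset of $C_c(\mathbb R^{1+d};\mathbb R)$. The data lie in a fixed set of bounded energy, so they are admissible.

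Finally, apply Theorem A to these data. By the Dyson series and dominated convergence, the right side of (1.4) is continuous under pointwise convergence of potentials that are uniformly bounded on bounded time intervals. Every admissible $V$ is such a limit of members of our countable set. So the formula holds for all admissible $V$. ∎

## 7. Proof of Theorem C

**The tangent symbols.** The graph of $\varrho$ is open and closed in $\Sigma$. We may therefore choose every chart either disjoint from it or scalar, with $H=\varrho\,\mathrm{Id}$. Only the scalar charts contribute. In such a chart we also write $\varrho$ for the extension. If $\xi_n\to\xi$, then
$$
h_n(\eta)=c_n+b_n\cdot\eta+\tfrac12Q_\xi\eta\cdot\eta+o(1),\qquad c_n=\frac{\varrho(\xi_n)-E_n}{\varepsilon_n^2},\quad b_n=\frac{\nabla\varrho(\xi_n)}{\varepsilon_n}.
$$
If $|(c_n,b_n)|\to\infty$, then along a subsequence $|h_n|\to\infty$ off a hyperplane, and the limit resolvent is zero. A nonzero limit therefore occurs exactly when $(c_n,b_n)$ converges to some $(c,b)$. In that case $\xi$ is critical, $\Pi=1$, and
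$$
h(\eta)=c+b\cdot\eta+\tfrac12Q_\xi\eta\cdot\eta .
$$
Hence $S=\ker Q_\xi$, $N=\operatorname{Ran}Q_\xi$, and $b=w+Q_\xi\zeta_0$ for a unique $\zeta_0\in N$.

Replace $u$ by $e^{i\zeta_0\cdot z}u$. This turns $h(D_z)$ into $\frac12Q_\xi D_z\cdot D_z$ plus a constant, and it turns $\nabla h(D_z)$ into $w+Q_\xi D_z$. In Step 5 of Section 5, take the partial trace over $\mathbb C^m$ and condition on $(\xi,v,w)$. This gives the representation in part 1.

**Formula (1.5).** Work in a scalar chart, and multiply $a$ by a compactly supported function of $\xi$ equal to one on $O$. For $\kappa\in C_c(\mathbb R)$, put
$$
F(\omega(\varepsilon,\xi,E))=a\big(\xi,\varepsilon^{-1}\nabla\varrho(\xi)\big)\,\kappa\big(\varepsilon^{-2}(\varrho(\xi)-E)\big).
$$
By the preceding discussion, $F$ extends continuously to $\Omega$. It vanishes when $r_\omega=0$ or the base point is $\infty$, and it equals $a(\xi,b)\kappa(c)$ on the rest of $\Omega_0$.

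Write $a_\varepsilon=a(\varepsilon D,\varepsilon^{-1}\nabla\varrho(\varepsilon D))$. Then
$$
\pi_\varepsilon(F)\Psi^\varepsilon=(\kappa(D_t)\theta)\,a_\varepsilon e^{-itA_\varepsilon}u_0^\varepsilon .
$$
The same formula holds in $\pi_{\omega,v}$, with $a(\xi,\nabla h(D_z))$ in place of $a_\varepsilon$.

Apply (5.2) to $fF$ with $f\in C_c$, and let $\kappa\uparrow1$, so that $\kappa(D_t)\theta\to\theta$ in $L^2$. We find that, in the sense of distributions in $t$,
$$
\langle\phi a_\varepsilon e^{-itA_\varepsilon}u_0^\varepsilon,e^{-itA_\varepsilon}u_0^\varepsilon\rangle\to\int\big\langle\phi(v+tw+z)a(\xi,\nabla h(D_z))e^{-ith(D_z)}u_0,e^{-ith(D_z)}u_0\big\rangle d\mu .
$$
The left side is Lipschitz in $t$, uniformly in $\varepsilon$. To see this, expand $\phi$ in plane waves $e^{iq\cdot x}$, and use that on the support of the symbol of $a_\varepsilon$,
$$
\varepsilon^{-2}|\varrho(\varepsilon k+\varepsilon q)-\varrho(\varepsilon k)|\le C(|q|+|q|^2).
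$$
The right side is continuous in $t$, so the convergence holds at $t=0$. The operators $J_j^\varepsilon$ commute with $(2\pi/\varepsilon)\mathbb Z^d$-periodic Fourier multipliers. Summing over the charts, with Lemma 3.2, gives (1.5).

For uniqueness, note that the right side of (1.5) determines its own extension to bounded Borel $a$ and $\phi$. Take $\phi=e^{iq\cdot x}$ and $a(\xi,w+Q_\xi\zeta)=g(\xi,w)e^{ip\cdot\zeta}$ for $\zeta\in N$. This determines the marginal of $\nu$ in $(\xi,w)$. It also determines the conditional expectations of
$$
e^{iq\cdot v}\operatorname{Tr}[e^{iq\cdot z}e^{ip\cdot D_z}M_0]
$$
given $(\xi,w)$, for all $p,q$. Injectivity of the Fourier and Fourier–Weyl transforms then determines $\nu$ and $M_0$.

**Part 2.** Fix $\xi\in\Lambda$. The map $\xi'\mapsto(\xi'_S,\nabla_N\varrho(\xi'))$ is a coordinate system near $\xi$. Hence $\Gamma=\{\nabla_N\varrho=0\}$ is locally a manifold of dimension $\dim S$, and it contains the critical set. So $\xi$ is Morse–Bott exactly when $\nabla_S\varrho$ vanishes on $\Gamma$ near $\xi$.

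Suppose this is the case. The differential of $\nabla_S\varrho$ vanishes at $\xi$, so $|\nabla_S\varrho(\xi')|=o(|\nabla_N\varrho(\xi')|)$ as $\xi'\to\xi$. Every tangent symbol at $\xi$ therefore has $w=0$.

Otherwise, there are noncritical points $\xi_n\in\Gamma$ tending to $\xi$. Take $\varepsilon_n=|\nabla\varrho(\xi_n)|$ and $E_n=\varrho(\xi_n)$. A subsequence defines a tangent symbol with $|w|=1$.

Apply Theorem B to this symbol with $v=0$. The data constructed there lie in the band. Their limit density is nonzero and is carried by the hyperplane $\{w\cdot x=t\}$. This hyperplane meets each line parallel to the time axis in one point. By Fubini's theorem, it has measure zero for every density (1.4) with $w=0$. ∎

## 8. Proof of Theorem D

For $V_{\rm per}=0$ and $d=2$, the eigenvalue $2\pi^2$ of $P(0)$ has the orthonormal eigenbasis
$$
c_j=\sqrt2\cos2\pi y_j,\qquad s_j=\sqrt2\sin2\pi y_j,\qquad j=1,2.
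$$
In both examples we take $V_{\rm per}=\delta W_a$ with $\delta>0$ small, and we tune the parameter $a$.

### 8.1 A nonlocal effective equation

We use an accidental triple degeneracy. Such crossings are known in photonics [HLHZC]. Ammari, Fu and Li [AFL] construct them for wave equations by the same kind of tuning, and derive a first-order Dirac system for wave packets.

Let
$$
W_a=\cos2\pi y_1\cos2\pi y_2-a(\cos4\pi y_1+\cos4\pi y_2),\qquad0\le a\le1 .
$$
This potential is even in each variable and invariant under their exchange. The functions $s_1$, $s_2$ and $(c_1\pm c_2)/\sqrt2$ lie in four different invariant symmetry sectors. In each sector, $2\pi^2$ is a simple unperturbed eigenvalue. Up to $O(\delta^2)$, the perturbed eigenvalues are
$$
2\pi^2+\delta\frac a2\quad(\text{twice}),\qquad2\pi^2+\delta\frac{1-a}2,\qquad2\pi^2-\delta\frac{1+a}2 .
$$
The first two are exactly equal, by symmetry. For small $\delta$, the intermediate value theorem gives $a\in(0,1)$ for which they also equal the third. The common value $E$ has multiplicity exactly three.

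Choose real normalized eigenfunctions $\varphi_0,\varphi_1,\varphi_2$ in these sectors, close to $(c_1+c_2)/\sqrt2$, $s_1$ and $s_2$. In the corresponding chart,
$$
H(\xi)=E+B(\xi)+Q(\xi)+O(|\xi|^3),
$$
where $Q$ is quadratic and $B(\xi)$ is the matrix of $\xi\cdot D_y$. By parity,
$$
B(\eta)=i\alpha\begin{pmatrix}0&-\eta_1&-\eta_2\\\eta_1&0&0\\\eta_2&0&0\end{pmatrix},\qquad\alpha=\int\varphi_0\,\partial_1\varphi_1=\sqrt2\pi+O(\delta)\ne0 .
$$
For $\eta\ne0$, the kernel of $B(\eta)$ is $\{(0,u):\eta\cdot u=0\}$. Let $\Pi(\eta)$ be the projection onto it. Then $\Pi(D)=\mathbb P$ on the last two components. Block inversion gives
$$
\big(\varepsilon^{-1}B(\eta)+Q(\eta)+O(\varepsilon)-i\big)^{-1}\to(\mathfrak q(\eta)-i)^{-1}\Pi(\eta),\qquad\mathfrak q=\operatorname{Tr}(\Pi Q).
$$
This is a tangent symbol with $S=\{0\}$, and its effective equation is (1.6). By Theorem B, every unit divergence-free field $u_0$ is attained.

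Suppose that, for every such $u_0$, the densities also had a representation with Hamiltonians $A+V$. Both representations are weakly continuous in time, so they agree at every time.

Take real $f,\phi\in C_c(\mathbb R^2)$ and a real $\kappa\in C_c((0,1))$ with integral one. Consider the pulses
$$
V_\sigma(t,x)=\sigma^{-1}\kappa(t/\sigma)f(x).
$$
Rescale time and use the Dyson series. As $\sigma\to0$, the propagator of $A+V_\sigma$ from $0$ to $\sigma$ tends strongly to multiplication by $e^{-if(v+z)}$, which leaves the density unchanged. The propagator of (1.6) tends strongly to $e^{-i\mathbb Pf\mathbb P}$. Hence
$$
\langle\phi e^{-i\mathbb Pf\mathbb P}u_0,e^{-i\mathbb Pf\mathbb P}u_0\rangle=\langle\phi u_0,u_0\rangle .
$$

Replace $f$ by $sf$ and differentiate at $s=0$. Since $u_0$ is arbitrary, $[\mathbb Pf\mathbb P,\mathbb P\phi\mathbb P]=0$. By linearity and strong limits, the two operators $\mathbb Pe^{\pm ix_1}\mathbb P$ commute. With $e_1=(1,0)$, this means
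$$
\Pi(\eta)\Pi(\eta+e_1)\Pi(\eta)=\Pi(\eta)\Pi(\eta-e_1)\Pi(\eta)\quad\text{a.e.}
$$
Both sides are continuous at $\eta=(1,1)$, where they equal $\frac9{10}\Pi(\eta)$ and $\frac12\Pi(\eta)$. This contradiction proves part 1.

### 8.2 A nonzero drift

Let
$$
W_a=a\big(\tfrac12+\cos4\pi y_1+\cos4\pi y_2+c_1c_2\big)+2\sin4\pi y_1+2\sin4\pi y_2+c_1s_2+s_1c_2+s_1s_2,
$$
and put $\xi=\delta\zeta/2\pi$. By analytic perturbation theory, the four eigenvalues of $P(\xi)$ near $2\pi^2$ are those of $2\pi^2+\delta\mathsf M_{a,\delta}(\zeta)$, where $\mathsf M$ is Hermitian and smooth in $(a,\delta,\zeta)$. At $\delta=0$ it is the matrix of $W_a+\zeta\cdot D_y/2\pi$ in the basis $(c_1,c_2,s_1,s_2)$:
$$
\mathsf M_{a,0}(\zeta)=\begin{pmatrix}aK&K-i[\zeta]\\K+i[\zeta]&K-\mathrm{Id}\end{pmatrix},\qquad K=\begin{pmatrix}1&1\\1&1\end{pmatrix},\quad[\zeta]=\operatorname{diag}(\zeta_1,\zeta_2).
$$

Put $c_\pm=(c_1\pm c_2)/\sqrt2$ and $s_\pm=(s_1\pm s_2)/\sqrt2$. The matrix $\mathsf M_{a,0}(0)$ acts as $0$ on $c_-$, as $-1$ on $s_-$, and as $\begin{pmatrix}2a&2\\2&1\end{pmatrix}$ on $(c_+,s_+)$. So for small $a$ the eigenvalue $0$ is simple. It continues to a smooth eigenvalue $\lambda_{a,\delta}(\zeta)$, which is even in $\zeta$ because the potential is real. In particular, $\zeta=0$ is a critical point.

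Use the coordinates $p=\zeta_1+\zeta_2$ and $q=\zeta_1-\zeta_2$. We have $\mathsf M_{a,0}(\zeta)c_-=\frac i2(qs_++ps_-)$. Second-order perturbation theory gives
$$
\lambda_{a,0}=\frac{p^2}4+\frac{a\,q^2}{4(2-a)}+O(|\zeta|^4).
$$
The Hessian determinant at $0$ thus has the sign of $a$. Fix a small $a_0>0$. For all sufficiently small $\delta>0$, there is then $a\in(-a_0,a_0)$ for which the Hessian of $\lambda_{a,\delta}$ at $0$ has rank one.

It remains to show that this critical point is isolated. We have
$$
\det\mathsf M_{0,0}(\zeta)=|\det(K+i[\zeta])|^2=p^2+(p^2-q^2)^2/16 .
$$
The product of the other three eigenvalues equals $4$ at $\zeta=0$. So $\lambda_{0,0}$ is this determinant times a smooth function equal to $1/4$ at the origin.

Solve $\partial_p\lambda_{a,\delta}=0$ for $p=p_{a,\delta}(q)$, and put $g_{a,\delta}(q)=\lambda_{a,\delta}(p_{a,\delta}(q),q)$. Then
$$
p_{0,0}(q)=O(q^4),\qquad g_{0,0}(q)=q^4/64+O(q^5).
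$$
Hence $g_{a,\delta}^{(4)}(0)\ne0$ for all small $(a,\delta)$. So $0$ is an isolated zero of $g_{a,\delta}'$, and therefore an isolated critical point of the band.

An isolated critical point with degenerate Hessian is not Morse–Bott. The construction in Section 7 is local, and it gives a tangent symbol with $|w|=1$. ∎

## References

[AFL] H. Ammari, X. Fu, B. Li, *Accidental threefold Dirac points at the origin of the Brillouin zone and wave-packet dynamics*, arXiv:2611.29203.

[AP] G. Allaire, A. Piatnitski, *Homogenization of the Schrödinger equation and effective mass theorems*, Comm. Math. Phys. 258 (2005).

[BBA] L. Barletti, N. Ben Abdallah, *Quantum transport in crystals: effective mass theorem and k·p Hamiltonians*, Comm. Math. Phys. 307 (2011).

[CFM1] V. Chabu, C. Fermanian Kammerer, F. Macià, *Semiclassical analysis of dispersion phenomena*, arXiv:1803.08771.

[CFM2] V. Chabu, C. Fermanian Kammerer, F. Macià, *Wigner measures and effective mass theorems*, Ann. H. Lebesgue 3 (2020), 1049–1089; arXiv:1803.07319.

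[CFM3] V. Chabu, C. Fermanian Kammerer, F. Macià, *Effective mass theorems with Bloch modes crossings*, Arch. Ration. Mech. Anal. 245 (2022); arXiv:2012.03549.

[D] M. Dorodnyi, *High-energy homogenization of a multidimensional nonstationary Schrödinger equation*, arXiv:2301.05907.

[GI] V. Georgescu, A. Iftimovici, *Crossed products of C\*-algebras and spectral analysis of quantum Hamiltonians*, Comm. Math. Phys. 228 (2002).

[HLHZC] X. Huang, Y. Lai, Z. H. Hang, H. Zheng, C. T. Chan, *Dirac cones induced by accidental degeneracy in photonic crystals and zero-refractive-index materials*, Nature Materials 10 (2011).

[Ho] J. S. Howland, *Stationary scattering theory for time-dependent Hamiltonians*, Math. Ann. 207 (1974).

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[PR] F. Poupaud, C. Ringhofer, *Semi-classical limits in a crystal with exterior potentials and effective mass theorems*, Comm. Partial Differential Equations 21 (1996).

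[W] D. P. Williams, *Crossed Products of C\*-Algebras*, American Mathematical Society, 2007.
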